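\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\hcal}{\mathcal{H}}
\newcommand*{\qcal}{\mathcal{Q}}
\newcommand*{\scal}{\mathcal{S}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Om}{\Omega}
\newcommand*{\dOm}{\partial\Omega}
\newcommand*{\pOm}{\partial^{+}\Omega}
\newcommand*{\loc}{\mathrm{loc}}
\renewcommand*{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\title{Log-Lipschitz extension of integrable boundary data to functions of bounded variation}
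\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Om$ be an open set in a complete doubling metric measure space. We show
that if one positive $L^1$-function on $\dOm$ is the trace of a function of
bounded variation, then every $L^1$-function is. This applies whenever $\dOm$
has finite co-dimension $1$ Hausdorff measure, with no regularity assumption.
Our extension operator has modulus of continuity $t\log(1/t)$ on bounded sets.
Under a $1$-Poincar\'e inequality, either a bounded linear extension exists or
no extension has a better modulus, and we determine which case occurs. We also
extend linearly from every Banach space compactly embedded in $L^1(\dOm)$.
\end{abstract}

\section{Overview}

To pose the Dirichlet problem for functions of least gradient on an open set
$\Om$, one has to know which boundary data are attained by functions of bounded
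variation (BV). To perturb the data, one also wants to know how continuously
an extension can depend on them. This paper treats both questions for
integrable data.

On a Euclidean Lipschitz domain the trace class of $BV(\Om)$ is $L^1(\dOm)$, by
Gagliardo~\cite{Gag} and Anzellotti--Giaquinta~\cite{AG}. Peetre~\cite{Pee}
showed that the trace has no bounded linear right inverse; see also
\cite{PW,KW}. The Godefroy--Kalton theorem~\cite{GK} then excludes a Lipschitz
right inverse, while the Bartle--Graves theorem provides a continuous one,
with no explicit modulus.

In metric measure spaces the boundary carries the co-dimension $1$ Hausdorff
measure $\hcal$, and traces were constructed by Lahti and
Shanmugalingam~\cite{LS}. The work closest to ours is that of Mal\'y,
Shanmugalingam and Snipes~\cite{MSS}. For bounded domains with
\begin{equation}\label{eq:AR}
 C^{-1}\frac{\mu(B(z,r))}{r}\le \hcal(B(z,r)\cap\dOm)\le C\frac{\mu(B(z,r))}{r},
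 \qquad z\in\dOm,\ 0<r\le\operatorname{diam}\Om,
\end{equation}
they built a bounded nonlinear extension from $L^1(\dOm)$ and a bounded linear
one from the Besov class $B^0_{1,1}(\dOm)$. They remark that a pointwise form
of the upper bound suffices for the latter, and they point out that no
description of the continuous inverse is available. Later developments include
other co-dimensions~\cite{Ma}, the equality of the trace classes of $BV$ and
$N^{1,1}$~\cite{LLW}, weighted Euclidean spaces~\cite{Tyu}, and limiting Besov
spaces~\cite{Ch1}, for which Chikalov~\cite{Ch2} proved a Peetre-type theorem.
The extension theorems in \cite{Ma,Tyu,Ch1} again assume Ahlfors-type
regularity.

Below, $(X,d,\mu)$ is complete and doubling, $\Om\subset X$ is open, and $T$ is
the trace defined in~\eqref{eq:trace}. We write $\|f\|$ for the norm in
$L^1(\dOm)=L^1(\dOm,\hcal)$. An identity $Tu=f$ includes the assertion that the
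trace exists $\hcal$-a.e.\ on $\dOm$. Our first theorem replaces~\eqref{eq:AR}
by a necessary and sufficient condition and gives a modulus of continuity.

\begin{theorem}\label{thm:main1}
Let $\hcal$ be $\sigma$-finite on $\dOm$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some $f_0\in L^1(\dOm)$ with $f_0>0$ a.e.\ is the trace of a function
$u_0\in BV(\Om)$.
\item[(ii)] Every $f\in L^1(\dOm)$ is the trace of a function in $BV(\Om)$.
\item[(iii)] There is a homogeneous map $\Ext:L^1(\dOm)\to BV(\Om)$ such that
$T\circ\Ext$ is the identity and, for $f\ne g$,
\begin{equation}\label{eq:loglip}
 \|\Ext f-\Ext g\|_{BV(\Om)}\le C\,\|f-g\|\log\frac{e(\|f\|+\|g\|)}{\|f-g\|},
\end{equation}
where $C$ depends only on the doubling constant of $\mu$.
\end{enumerate}
These conditions hold if $\hcal$ is locally finite on $\dOm$, in particular if
$\hcal(\dOm)<\infty$. In that case $\Ext f$ can be taken locally Lipschitz, and
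\eqref{eq:loglip} holds for the norm $\int_\Om(|u|+\Lip u)\,d\mu$, hence also in
$N^{1,1}(\Om)$.
\end{theorem}

Taking $g=0$ gives $\|\Ext f\|_{BV(\Om)}\le C\|f\|$, with a constant independent
of $\Om$. On bounded sets $\Ext$ is H\"older continuous of every order less
than $1$. To our knowledge, \eqref{eq:loglip} is new even for the half-plane.

The second theorem shows that the logarithm is exactly what is needed. Set
\[
 \pOm=\Bigl\{z\in\dOm:\ \limsup_{r\to0^+}\frac{\mu(B(z,r)\cap\Om)}{\mu(B(z,r))}>0\Bigr\}.
\]

\begin{theorem}\label{thm:main2}
Let $X$ support a $1$-Poincar\'e inequality, and let $\Om$ satisfy the
conditions of Theorem~\ref{thm:main1}.
\begin{enumerate}
\item[(a)] If $\hcal|_{\pOm}$ is concentrated on a countable set, then there is a
bounded linear $E:L^1(\dOm)\to BV(\Om)$ such that $T\circ E$ is the identity.
\item[(b)] Otherwise, let $\Psi:L^1(\dOm)\to BV(\Om)$ be any map such that
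$T\circ\Psi$ is the identity. Whenever $0<t\le s/2$, there are $f,g$ with
$\|f\|,\|g\|\le s$, $\|f-g\|\le t$ and
\[
 \|\Psi f-\Psi g\|_{BV(\Om)}\ge c\,t\log(s/t).
\]
Here $c>0$ depends only on the doubling and Poincar\'e constants.
\end{enumerate}
\end{theorem}

Case~(b) contains Peetre's theorem. It also shows, on letting $s\to\infty$, that
no extension is uniformly continuous on all of $L^1(\dOm)$. In $\R^n$, $n\ge2$,
case~(b) occurs as soon as $\hcal(\dOm)>0$. Indeed, points are $\hcal$-null. If
$\R^n\setminus\Om$ is Lebesgue null then $\pOm=\dOm$, and otherwise $\pOm$
contains the measure-theoretic boundary of $\Om$, which has positive measure.

The third theorem identifies compactness as the reason for the linear extension
in~\cite{MSS}.

\begin{theorem}\label{thm:main3}
Let $\Om$ satisfy the conditions of Theorem~\ref{thm:main1}. Let $Y$ be a Banach
space continuously embedded in $L^1(\dOm)$, and let $J:Y\to L^1(\pOm)$ be the
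restriction map. If $J$ is compact, then there is a bounded linear
$E:Y\to BV(\Om)$ such that $T\circ E$ is the identity on $Y$.

Conversely, if $X$ supports a $1$-Poincar\'e inequality and such an $E$ exists,
then $J$ maps weakly null sequences to norm null sequences. In particular, $J$
is then compact if $Y$ contains no isomorphic copy of $\ell^1$.
\end{theorem}

The first assertion covers $B^0_{1,1}(\dOm)$ for every bounded $\Om$ with
$\hcal(\dOm)<\infty$, and Besov classes of still lower smoothness; see
Example~\ref{ex:besov}. For the trace class we obtain the following.

\begin{corollary}\label{cor:class}
If every function in $BV(\Om)$ has a trace in $L^1(\dOm)$, then the trace class
of $BV(\Om)$ is $L^1(\dOm)$.
\end{corollary}

Indeed, Lipschitz functions with bounded support lie in $BV(\Om)$, so the
hypothesis makes $\hcal$ locally finite on $\dOm$. The $L^1$ trace theorem
of~\cite{LS} uses only the upper bound in~\eqref{eq:AR}. Hence the lower bound
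is not needed for the identification of the trace class in~\cite{MSS}.

Condition~(i) does not follow from $\sigma$-finiteness. Consider
\[
 \Om=(0,1)^2\setminus\bigcup_{j\ge2}\,[0,\tfrac12]\times\{\tfrac1j\},
\]
and let $u\in BV(\Om)$ have trace zero on the slits. On the rectangle
$R_j=(0,\frac12)\times(\frac1{j+1},\frac1j)$ we have
$\int_{R_j}|u|\le j^{-2}\|Du\|(R_j)$, so the integral of $|u|$ over
$(0,\frac12)\times(0,r)$ is $O(r^2)$. By Fubini's theorem and Fatou's lemma,
$Tu=0$ at almost every point of $(0,\frac12)\times\{0\}$ where it exists. Thus
the characteristic function of this segment is not a trace.

The Poincar\'e inequality cannot be omitted from Theorem~\ref{thm:main2}(b). Let
$Z$ be the ternary Cantor set with its natural measure, $X=Z\times\R$ and
$\Om=Z\times(0,1)$. All curves in $X$ are vertical, and
$Ef(x,y)=(1-y)f(x,0)+yf(x,1)$ is a bounded linear extension.

The proofs separate geometry from approximation. Section~\ref{sec:series}
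extends series of step functions linearly, and Section~\ref{sec:loglip} expands
$f$ in such a series with coefficients that are log-Lipschitz in $f$. The use
of a series goes back to~\cite{Gag}, and the role of $\ell^1$ is familiar
from~\cite{PW,KW}. Uniformly continuous sections of quotient maps of Banach
spaces were studied by Kalton~\cite{Kal}. The lower bound in
Section~\ref{sec:sharp} adapts Enflo's midpoint argument distinguishing $L^1$
from $\ell^1$; see~\cite[Chapter~10]{BL}.

\subsection{Notation and definitions}

Balls are open, and $\lambda B(x,r)=B(x,\lambda r)$. The measure $\mu$ is
\emph{doubling} if $0<\mu(2B)\le C_D\,\mu(B)<\infty$ for all balls $B$. For
$A\subset X$ let
\[
 \hcal_\rho(A)=\inf\Bigl\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i}:\
 A\subset\bigcup_iB(x_i,r_i),\ r_i<\rho\Bigr\},\qquad
 \hcal(A)=\lim_{\rho\to0^+}\hcal_\rho(A).
\]
If $u$ is locally Lipschitz, then $\Lip u(x)=\limsup_{y\to x}|u(y)-u(x)|/d(y,x)$
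is an upper gradient of $u$. Following~\cite{Mir}, for open $U$ we set
\[
 \|Du\|(U)=\inf\liminf_{i\to\infty}\int_Ug_i\,d\mu .
\]
The infimum is over locally Lipschitz $u_i\to u$ in $L^1_\loc(U)$ and upper
gradients $g_i$ of $u_i$. The space $BV(\Om)$ is a Banach space with the norm
$\|u\|_{L^1(\Om)}+\|Du\|(\Om)$. For $u\in BV(\Om)$, the variation $\|Du\|$ is a
finite Radon measure on $\Om$. It is subadditive in $u$ and, on open sets, lower
semicontinuous under $L^1_\loc$-convergence. We write
$P(G,A)=\|D\chi_G\|(A)$. We will use the inequality
$P(G\cap F,\cdot)\le P(G,\cdot)+P(F,\cdot)$ and the coarea formula
$\|Du\|(U)=\int_\R P(\{u>\sigma\},U)\,d\sigma$.

For $z\in\dOm$ put $M_ru(z)=\fint_{B(z,r)\cap\Om}|u|\,d\mu$. The \emph{trace}
$Tu(z)$ is the real number, if there is one, for which
\begin{equation}\label{eq:trace}
 \lim_{r\to0^+}M_r\bigl(u-Tu(z)\bigr)(z)=0 .
\end{equation}
Traces commute with finite sums and with composition by Lipschitz functions.
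Also, $T\chi_{\{u>\sigma\}}(z)=\chi_{\{Tu>\sigma\}}(z)$ whenever $Tu(z)$ exists
and differs from $\sigma$.

The space $X$ supports a \emph{$1$-Poincar\'e inequality} if there are
$C_P,\lambda\ge1$ such that
\[
 \fint_B|u-u_B|\,d\mu\le C_P\,r\,\frac{\|Du\|(\lambda B)}{\mu(\lambda B)}
\]
for all $u\in L^1_\loc(X)$ and all balls $B$ of radius $r$, where $u_B$ is the
mean of $u$ over $B$. The measure-theoretic boundary $\partial_mG$ is the set of
points at which both $G$ and $X\setminus G$ have positive upper density. The
following results hold under the Poincar\'e inequality.
\begin{itemize}
\item[(P1)] If $U$ is open and $P(G,U)<\infty$, then
$C^{-1}\hcal(A\cap\partial_mG)\le P(G,A)\le C\,\hcal(A\cap\partial_mG)$ for all
Borel $A\subset U$, with $C$ depending only on $C_D,C_P,\lambda$
(\cite[Theorem~5.3]{Amb}, \cite[Theorem~4.6]{AMP}).
\item[(P2)] If $G$ is measurable and $\hcal(\partial_mG)<\infty$, then
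$P(G,X)<\infty$ (\cite{Lah}).
\item[(P3)] Every bounded sequence in $BV(\Om)$ has a subsequence converging in
$L^1_\loc(\Om)$ (\cite{Mir}).
\end{itemize}

\subsection{Standing assumptions}

The space $X$ is complete and $\mu$ is a doubling Borel regular measure, so
closed bounded sets are compact. The open set $\Om$ need not be bounded or
connected. We assume $\hcal(\dOm)>0$, since otherwise there is nothing to prove.
On $\dOm$, ``a.e.''\ refers to $\hcal$.

In Theorem~\ref{thm:main1}, clearly (iii) implies (ii), and (ii) implies (i) by
$\sigma$-finiteness. From now on we assume~(i) and fix $u_0$ and a Borel
representative of $f_0$. The finite measure $\nu=f_0\hcal|_{\dOm}$ has the same
null sets as $\hcal|_{\dOm}$. We write $\|f\|_+=\int_{\pOm}|f|\,d\hcal$, and we
call $A\subset\dOm$ \emph{light} if $\mu(B(z,r)\cap\Om)/\mu(B(z,r))\to0$ as
$r\to0^+$, uniformly in $z\in A$. The Poincar\'e inequality is assumed only
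where stated.

\section{Linear extension of series of step functions}\label{sec:series}

\subsection{Extension of a characteristic function}

The first lemma is the usual construction by which Hausdorff measure bounds
capacity; compare~\cite{KKST}.

\begin{lemma}\label{lem:cutoff}
Let $A\subset\dOm$ with $\hcal(A)<\infty$, and let $\delta>0$. There is a locally
Lipschitz $\phi:\Om\to[0,1]$ which equals $1$ near each point of $A$, vanishes
where $\dist(\cdot,A)\ge\delta$, and satisfies
\[
 \int_\Om\phi\,d\mu\le\delta,\qquad \int_\Om\Lip\phi\,d\mu\le C_D^2\hcal(A)+\delta .
\]
If $A$ is light, the last bound can be replaced by $\delta$.
\end{lemma}

\begin{proof}
For small $\rho>0$, cover $A$ by balls $B_i=B(x_i,r_i)$ that meet $A$, with
$r_i<\rho$ and $\sum_i\mu(B_i)/r_i\le\hcal(A)+\rho$. Let
\[
 \phi(x)=\min\Bigl\{1,\sum_i\min\bigl\{1,(2-d(x,x_i)/r_i)_+\bigr\}\Bigr\}.
\]
If $2B_i$ meets a given compact set $F\subset\Om$, then
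$3r_i\ge\dist(F,\dOm)$. By doubling, $\mu(B_i)/r_i$ is then bounded below
independently of $i$. So only finitely many $2B_i$ meet $F$, and $\phi$ is
locally Lipschitz. It equals $1$ on each $B_i\cap\Om$ and vanishes where
$\dist(\cdot,A)\ge3\rho$. Moreover,
\[
 \int_\Om\phi\,d\mu\le C_D\,\rho\sum_i\frac{\mu(B_i)}{r_i},\qquad
 \int_\Om\Lip\phi\,d\mu\le\sum_i\frac{\mu(3B_i\cap\Om)}{r_i}
 \le C_D^2\sum_i\frac{\mu(B_i)}{r_i}.
\]
For $z_i\in A\cap B_i$ we have $3B_i\subset B(z_i,4r_i)\subset5B_i$. Thus, if $A$
is light, $\sup_i\mu(3B_i\cap\Om)/\mu(B_i)\to0$ as $\rho\to0$. It remains to take
$\rho$ small enough.
\end{proof}

We have no lower bound for the density of $\Om$. As in~\cite{LLW}, we compensate
by making errors small in comparison with $\mu(B(z,r)\cap\Om)$ itself.

\begin{lemma}\label{lem:compact}
Let $K\subset\dOm$ be compact, with $\inf_Kf_0>0$, and either light or contained
in $\pOm$. Given $\eps,\rho>0$, there are $\eta\in BV(\Om)$ with $0\le\eta\le1$
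and a set $N\subset\dOm$ with $\nu(N)<\eps$ such that
\begin{enumerate}
\item[(a)] $T\eta=\chi_K$, and $\eta=0$ where $\dist(\cdot,K)\ge\eps$;
\item[(b)] $\|\eta\|_{BV(\Om)}\le C_D^2\hcal(K\cap\pOm)+\eps$;
\item[(c)] if $z\in\dOm\setminus N$, then $M_r\eta(z)\le\eps$ whenever $z\notin K$
or $r\ge\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=\inf_Kf_0$, $S=\{f_0>\tau/2\}$ and
$\zeta=\min\{1,(2u_0/\tau-1)_+\}$. Then $\hcal(S)<\infty$ and
$\zeta\in BV(\Om)$. Also $T\zeta=1$ a.e.\ on $K$, and $T\zeta=0$ a.e.\ outside
$S$.

Fix a large integer $k_0$ and a small $\delta\le2^{-k_0}$. Let $\phi$ be given by
Lemma~\ref{lem:cutoff} for $K$ and $\delta$. For $k\ge k_0$ let $\phi_k$ be given
by the same lemma for
\begin{gather*}
 A_k=\{z\in S:2^{-k-1}<\dist(z,K)\le2^{-k}\},\\
 \delta_k=2^{-k-2}\min\Bigl\{1,\ \inf_{z\in K}\mu(B(z,2^{-k-2})\cap\Om)\Bigr\}.
\end{gather*}
Here $\delta_k>0$, because a positive lower semicontinuous function has a
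positive infimum on $K$. Define
\[
 \psi=\Bigl(\phi-\sum_{k\ge k_0}\phi_k\Bigr)_+,\qquad \eta=\zeta\psi .
\]
The sum is locally finite in $\Om$, since $\phi_k$ vanishes where
$\dist(\cdot,\dOm)\ge2^{-k-2}$.

Let $z\in K$. The ball $B(z,r)$ meets $\{\phi_k\ne0\}$ only if $2^{-k-2}<r$, and
in that case $M_r\phi_k(z)\le2^{-k-2}$. Hence $M_r(\sum_k\phi_k)(z)\le2r$. As
$\phi=1$ near $z$, we get $T\psi(z)=1$. If $z\in S\setminus K$, then either $z$
lies in some $A_k$ or $\dist(z,K)>\delta$. In both cases $\psi=0$ near $z$.
At a.e.\ point outside $S$ we have $T\eta=0$, because $0\le\eta\le\zeta$. This
proves~(a), once $\delta\le\eps$.

Next, $\|\eta\|_{L^1(\Om)}\le\delta$, and the product rule gives
\begin{align*}
 \|D\eta\|(\Om)\le\int_\Om\Lip\phi\,d\mu
 &+C_D^2\,\hcal\bigl(\{z\in S:0<\dist(z,K)\le2^{-k_0}\}\bigr)+\sum_{k\ge k_0}\delta_k\\
 &+\|D\zeta\|\bigl(\{x\in\Om:\dist(x,K)<2^{1-k_0}\}\bigr).
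\end{align*}
The first term is at most $C_D^2\hcal(K\cap\pOm)+\delta$. The other three tend to
$0$ as $k_0\to\infty$. This proves~(b) for large $k_0$.

For~(c) we may decrease $\rho$. Choose $\rho$, and then $\beta>0$, so small that
\[
 N=\{z\in\dOm:0<\dist(z,K)<2\rho\}\cup\{z\in\dOm:\mu(B(z,\rho)\cap\Om)<\beta\}
\]
has $\nu(N)<\eps$. Take $\delta\le\min\{\rho,\eps\beta\}$, and let $z\notin N$. If
$r\ge\rho$, then $M_r\eta(z)\le\delta/\beta\le\eps$. If $r<\rho$ and $z\notin K$,
then $\eta=0$ on $B(z,r)\cap\Om$.
\end{proof}

\subsection{Partitions of the boundary}

Since $\nu$ is finite, the topology of $X$ has a countable base of balls
$B_i=B(x_i,r_i)$ whose spheres $\{x:d(x,x_i)=r_i\}$ are $\nu$-null. By inner
regularity and Egorov's theorem, $\dOm$ is, up to a null set, a finite or
countable disjoint union of compact sets $K_1,K_2,\dots$ of positive measure
such that
\begin{itemize}
\item each $K_m$ misses all these spheres, and $\inf_{K_m}f_0>0$;
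\item each $K_m$ is either light or contained in $\pOm$;
\item each singleton of positive measure is one of the sets $K_m$.
\end{itemize}
Let $\qcal_n$ consist of the sets of positive measure among
\[
 K_m\cap B_1'\cap\dots\cap B_n',\qquad m\le n,\quad B_i'\in\{B_i,X\setminus B_i\}.
\]
These sets are compact and pairwise disjoint, and Lemma~\ref{lem:compact}
applies to each of them. Let $\scal_n\subset L^1(\dOm)$ be the span of their
characteristic functions, so that $\scal_n\subset\scal_{n+1}$. Define $\Pi_0=0$
and
\[
 \Pi_nf=\sum_{Q\in\qcal_n}\Bigl(\fint_Qf\,d\hcal\Bigr)\chi_Q,\qquad
 \Delta_n=\Pi_n-\Pi_{n-1}.
\]
The $\Pi_n$ are contractions on every $L^p(\dOm)$ and orthogonal projections on
$L^2(\dOm)$. On $K_m$, the functions $\Pi_nf$ vanish for $n<m$. For $n\ge m$ they
are the conditional expectations of $f$ along a filtration that generates the
Borel sets modulo null sets. Therefore $\Pi_nf\to f$ a.e.\ and in $L^p$ when
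$f\in L^p(\dOm)$ and $1\le p<\infty$.

Burkholder's inequality~\cite{Bur} states that, for $2\le p<\infty$, changing
the signs of the differences of a real martingale increases its $L^p$-norm by a
factor of at most $p-1$. Applying it on each $K_m$ and summing $p$-th powers, we
obtain
\begin{equation}\label{eq:burk}
 \Bigl\|\sum_{n=1}^{n_1}\sigma_n\Delta_nf\Bigr\|_{L^p(\dOm)}\le(p-1)\|f\|_{L^p(\dOm)},
 \qquad \sigma_n=\pm1,\ n_1\ge1 .
\end{equation}

\subsection{Trace of the extended series}

\begin{proposition}\label{prop:series}
There are linear maps $L_n:\scal_n\to BV(\Om)$ with the following property. If
$h_n\in\scal_n$ and
\[
 \Lambda:=\sum_{n\ge1}\bigl(\|h_n\|_++2^{-n}\|h_n\|\bigr)<\infty,
\]
then $u=\sum_nL_nh_n$ converges in $BV(\Om)$ and
$\|u\|_{BV(\Om)}\le C_D^2\Lambda$. If moreover $\sum_nh_n$ converges a.e.\ to $f$,
then $Tu=f$.
\end{proposition}

\begin{proof}
Set $\rho_0=1$. By induction on $n$ we choose functions $\eta_{n,Q}$ for
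$Q\in\qcal_n$, a number $0<\rho_n\le\rho_{n-1}/2$, and a set $N_n$ with
$\nu(N_n)\le2^{-n}$. We require that $0\le\eta_{n,Q}\le1$, that
$T\eta_{n,Q}=\chi_Q$, that $\eta_{n,Q}=0$ where $\dist(\cdot,\dOm)\ge2^{-n}$, and
that
\begin{equation}\label{eq:etanorm}
 \|\eta_{n,Q}\|_{BV(\Om)}\le C_D^2\hcal(Q\cap\pOm)+2^{-n}\hcal(Q).
\end{equation}
For $z\in\dOm\setminus N_n$ we also require
\begin{align*}
 M_r\eta_{n,Q}(z)&\le2^{-n}\hcal(Q)&&\text{if } z\notin Q\text{ or }r\ge\rho_{n-1},\\
 M_r(1-\eta_{n,Q})(z)&\le2^{-n}\hcal(Q)&&\text{if } z\in Q\text{ and }r<\rho_n .
\end{align*}
All requirements except the last are met by applying Lemma~\ref{lem:compact},
with $\rho=\rho_{n-1}$ and small $\eps$, to each of the finitely many $Q$. The
last one is then obtained by choosing $\rho_n$ with Egorov's theorem.

Define $L_n(\sum_Qc_Q\chi_Q)=\sum_Qc_Q\eta_{n,Q}$. The convergence and the norm
bound follow from~\eqref{eq:etanorm}. Put $b_n=2^{-n}\|h_n\|$. For $z\notin N_n$
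the last two requirements give
\begin{align*}
 M_r(L_nh_n)(z)&\le b_n&&\text{for }r\ge\rho_{n-1},\\
 M_r(L_nh_n)(z)&\le|h_n(z)|+b_n&&\text{for all }r>0,\\
 M_r\bigl(L_nh_n-h_n(z)\bigr)(z)&\le b_n&&\text{for }r<\rho_n .
\end{align*}
By the Borel--Cantelli lemma, a.e.\ $z$ lies in only finitely many $N_n$. Fix such
a $z$ at which $\sum_nh_n(z)=f(z)$ and $TL_nh_n(z)=h_n(z)$ for all $n$. Take $n_0$
with $z\notin N_n$ for $n>n_0$. For $n>n_0$ and $\rho_n\le r<\rho_{n-1}$, apply the
three estimates to the indices $k>n$, $k=n$ and $n_0<k<n$, respectively. This
yields
\begin{align*}
 M_r(u-f(z))(z)\le{}&\sum_{k\le n_0}M_r\bigl(L_kh_k-h_k(z)\bigr)(z)+\sum_{k>n_0}b_k\\
 &+|h_n(z)|+\Bigl|f(z)-\sum_{k<n}h_k(z)\Bigr| .
\end{align*}
As $r\to0$ we have $n\to\infty$, and every term except $\sum_{k>n_0}b_k$ tends to
$0$. Since $n_0$ can be arbitrarily large, $Tu(z)=f(z)$.
\end{proof}

\begin{remark}\label{rem:lip}
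Suppose that $u_0$ is locally Lipschitz with $\Lip u_0\in L^1(\Om)$. The proof of
Lemma~\ref{lem:compact}, with $\Lip\zeta\,d\mu$ in place of $\|D\zeta\|$, gives a
locally Lipschitz $\eta$ and bounds $\int_\Om(\eta+\Lip\eta)\,d\mu$. The series
$\sum_nL_nh_n$ is locally finite in $\Om$. Hence $u$ is locally Lipschitz and
$\int_\Om(|u|+\Lip u)\,d\mu\le C_D^2\Lambda$.
\end{remark}

\section{Log-Lipschitz extension of $L^1$ data: proof of Theorem~\ref{thm:main1}}
\label{sec:loglip}

Let $\scal$ be the Banach space of sequences $h=(h_n)_{n\ge1}$ with
$h_n\in\scal_n$ and $\|h\|_\scal=\sum_n\|h_n\|<\infty$. By
Proposition~\ref{prop:series}, the map $Lh=\sum_nL_nh_n$ is linear from $\scal$
to $BV(\Om)$, has norm at most $2C_D^2$, and satisfies $TLh=\sum_nh_n$. It remains
to represent $f$ by an element of $\scal$.

The usual approach is to select a rapidly convergent subsequence of $\Pi_nf$,
but this selection is discontinuous in $f$. Instead we move from the current
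approximation towards $\Pi_nf$ at every step, by an amount determined by the
relative decrease of the $L^2$-error. We do this first for sets.

\subsection{Decomposition of characteristic functions}

Let $A\subset\dOm$ be measurable with $\hcal(A)<\infty$, and put
\[
 e_n=\chi_A-\Pi_n\chi_A,\qquad v_n=\|e_n\|_{L^2(\dOm)}^2,\qquad
 a_n=v_{n-1}-v_n=\|\Delta_n\chi_A\|_{L^2(\dOm)}^2 .
\]
Then $v_0=\hcal(A)$, $v_n\downarrow0$ and $|e_n|\le1$. If $A$ occupies the
proportion $\theta$ of $Q\in\qcal_n$, then the means of $|e_n|$ and $e_n^2$ over
$Q$ are $2\theta(1-\theta)$ and $\theta(1-\theta)$. Outside the sets of $\qcal_n$
we have $|e_n|=e_n^2$. Consequently
\[
 \|e_n\|\le2v_n .
\]
Let $q_n=v_n/v_{n-1}$, with $q_n=1$ if $v_{n-1}=0$, and let $\lambda_n=1-q_n^2$.
Note that $(1-q_n)v_{n-1}=a_n$ and $\lambda_n\le2(1-q_n)$. Define $w_0=\chi_A$ and
\[
 w_n=(1-\lambda_n)w_{n-1}+\lambda_ne_n,\qquad
 h_n=w_{n-1}-w_n=\lambda_n(w_{n-1}-e_n).
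\]
By induction $\chi_A-w_n\in\scal_n$, and so $h_n\in\scal_n$. We set
$\Phi(A)=(h_n)_{n\ge1}$.

\begin{lemma}\label{lem:size}
For all $n\ge1$ we have $\|w_n\|\le4v_n$, $\|w_{n-1}-e_n\|\le6v_{n-1}$ and
$\|h_n\|\le12a_n$. In particular, $\sum_nh_n=\chi_A$ and
$\|\Phi(A)\|_\scal\le12\hcal(A)$.
\end{lemma}

\begin{proof}
We have $\|w_0\|=v_0$. If $\|w_{n-1}\|\le4v_{n-1}$, then
\[
 \|w_n\|\le4q_n^2v_{n-1}+2(1-q_n^2)v_n=\bigl(4-2(1-q_n)^2\bigr)v_n\le4v_n .
\]
It follows that $\|w_{n-1}-e_n\|\le6v_{n-1}$ and
$\|h_n\|\le12(1-q_n)v_{n-1}=12a_n$. The series $\sum_nh_n$ telescopes, and
$w_n\to0$.
\end{proof}

\begin{proposition}\label{prop:sets}
Let $A,A'\subset\dOm$ have finite measure, and put $t=\hcal(A\triangle A')$ and
$s=\hcal(A)+\hcal(A')$. If $t>0$, then
\[
 \|\Phi(A)-\Phi(A')\|_\scal\le C\,t\log(es/t),
\]
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Quantities belonging to $A'$ carry a prime. Write $\ell=\log(es/t)\ge1$. We have
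$\|e_n-e_n'\|\le2t$ and, by orthogonality,
\[
 |v_n-v_n'|=\Bigl|\int_{\dOm}(e_n+e_n')(\chi_A-\chi_{A'})\,d\hcal\Bigr|\le2t .
\]
Let $N\ge0$ be the least index with $v_N\le t$. Then $v_N'\le3t$, and
Lemma~\ref{lem:size} gives
\begin{equation}\label{eq:tail}
 \sum_{n>N}\|h_n-h_n'\|\le12(v_N+v_N')\le48t .
\end{equation}
We may therefore assume $N\ge1$.

We need two estimates for the coefficients. Use $1-q_n\le\log(v_{n-1}/v_n)$ for
$n<N$, together with $1-q_N\le1$, $v_0\le s$ and $v_{N-1}>t$. This gives
\begin{equation}\label{eq:clock}
 \sum_{n\le N}(1-q_n)\le1+\log(v_0/v_{N-1})\le\ell .
\end{equation}
Next, $a_n-a_n'=\int_{\dOm}\Delta_n(\chi_A+\chi_{A'})\,(\chi_A-\chi_{A'})\,d\hcal$.
Choose $\sigma_n=\pm1$ with $\sigma_n(a_n-a_n')=|a_n-a_n'|$. H\"older's inequality
and~\eqref{eq:burk}, with $p=1+\ell$, yield
\begin{equation}\label{eq:energy}
 \sum_{n\le N}|a_n-a_n'|\le(p-1)\cdot2s^{1/p}\,t^{1-1/p}\le2e\,t\,\ell .
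\end{equation}

Now we compare the two recursions. Set
\[
 \xi_n=\lambda_n(e_n-e_n')-(\lambda_n-\lambda_n')(w_{n-1}'-e_n').
\]
Then
\begin{align*}
 w_n-w_n'&=(1-\lambda_n)(w_{n-1}-w_{n-1}')+\xi_n,\\
 h_n-h_n'&=\lambda_n(w_{n-1}-w_{n-1}')-\xi_n .
\end{align*}
With $d_n=\|w_n-w_n'\|$, the first identity gives
$\lambda_nd_{n-1}\le d_{n-1}-d_n+\|\xi_n\|$. Since $d_0=t$, the second one gives
\begin{equation}\label{eq:head}
 \sum_{n\le N}\|h_n-h_n'\|\le\sum_{n\le N}\bigl(\lambda_nd_{n-1}+\|\xi_n\|\bigr)
 \le t+2\sum_{n\le N}\|\xi_n\| .
\end{equation}
To bound $\xi_n$, observe that
\[
 |q_n-q_n'|\,v_{n-1}'=\bigl|(1-q_n)(v_{n-1}'-v_{n-1})+a_n-a_n'\bigr|
 \le2t(1-q_n)+|a_n-a_n'| .
\]
As $|\lambda_n-\lambda_n'|\le2|q_n-q_n'|$, Lemma~\ref{lem:size} implies
\[
 \|\xi_n\|\le2t\lambda_n+12|q_n-q_n'|\,v_{n-1}'\le28\,t(1-q_n)+12|a_n-a_n'| .
\]
Insert this in~\eqref{eq:head}, and use \eqref{eq:tail}, \eqref{eq:clock}
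and~\eqref{eq:energy}.
\end{proof}

\subsection{Extension of integrable functions}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
For $f\in L^1(\dOm)$ put $A_\sigma(f)=\{f>\sigma\}$ if $\sigma>0$, and
$A_\sigma(f)=\{f<\sigma\}$ if $\sigma<0$. Define
\[
 \Phi(f)=\int_\R\sgn(\sigma)\,\Phi(A_\sigma(f))\,d\sigma,\qquad \Ext f=L\Phi(f).
\]
By Proposition~\ref{prop:sets}, the integrand is continuous outside a countable
set. By Lemma~\ref{lem:size} its norm is at most $12\hcal(A_\sigma(f))$, which has
integral $12\|f\|$. So the integral exists as a Bochner integral in $\scal$. The
terms of $\Phi(f)$ sum to $\int_\R\sgn(\sigma)\chi_{A_\sigma(f)}\,d\sigma=f$, and
hence $T\Ext f=f$. A change of variables shows that $\Ext(cf)=c\Ext f$ for all
$c\in\R$.

For $0<t\le s$ and $\kappa\ge1$, the inequality $\log x\le x-1$ gives
\[
 t\log(es/t)\le t\log\kappa+s/\kappa,
\]
with equality when $\kappa=s/t$. Apply this, with a fixed $\kappa$, to
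$A_\sigma(f)$ and $A_\sigma(g)$, and integrate in $\sigma$. Since
$\int_\R\hcal(A_\sigma(f)\triangle A_\sigma(g))\,d\sigma=\|f-g\|$,
Proposition~\ref{prop:sets} yields
\[
 \|\Phi(f)-\Phi(g)\|_\scal\le C\Bigl(\|f-g\|\log\kappa+\frac{\|f\|+\|g\|}{\kappa}\Bigr).
\]
The choice $\kappa=(\|f\|+\|g\|)/\|f-g\|$ proves~\eqref{eq:loglip}. Thus (i)
implies (iii).

Finally, suppose only that $\hcal$ is locally finite on $\dOm$. Cover $\dOm$ by
countably many balls $B(y_i,s_i)$, each meeting $\dOm$ in a set of finite
measure. Let $u_0=\sum_ic_i(s_i-d(\cdot,y_i))_+$, where $c_i>0$. If the $c_i$
decrease fast enough, then $u_0$ is Lipschitz, both $u_0$ and $\Lip u_0$ lie in
$L^1(\Om)$, and $Tu_0=u_0|_{\dOm}$ is positive and integrable. Hence (i) holds,
and Remark~\ref{rem:lip} gives the last assertion of the theorem.
\end{proof}

\section{Optimality of the modulus: proof of Theorem~\ref{thm:main2}}\label{sec:sharp}

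In this section $X$ supports a $1$-Poincar\'e inequality, and the constants $c$
and $C$ depend only on $C_D$, $C_P$ and $\lambda$.

\subsection{Concentration of variation at the boundary}

The trace operator need not be bounded under our assumptions. The next lemma is
a substitute for its boundedness. It is related to the small-volume
isoperimetric conditions studied in $\R^n$ by Schmidt~\cite{Sch}, and its last
step is the usual proof of the boxing inequality~\cite{KKST}.

\begin{lemma}\label{lem:conc}
Let $K\subset\pOm$ be compact with $\hcal(K)<\infty$, and let $\tau,a>0$. Suppose
that $u_n\in BV(\Om)$ have traces a.e., that $u_n\to0$ in $L^1_\loc(\Om)$, and that
$\hcal(K\cap\{|Tu_n|\ge\tau\})\ge a$ for all $n$. Then, for every open $U\supset K$,
\[
 \liminf_{n\to\infty}\|Du_n\|(U\cap\Om)\ge c\,\tau a .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main1}, $\chi_K$ is the trace of a function in $BV(\Om)$. By
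the coarea formula, a suitable superlevel set $G\subset\Om$ of this function
satisfies $\mu(G)<\infty$, $P(G,\Om)<\infty$ and $T\chi_G=\chi_K$. Given $\eps>0$,
we may shrink $U$ so that $P(G,U\cap\Om)<\eps$.

Again by the coarea formula, choose $\tau_n\in(\tau/2,\tau)$ such that
$K\cap\{|Tu_n|=\tau_n\}$ is null and $F_n=\{|u_n|>\tau_n\}$ satisfies
\[
 P(F_n,\Om)<\infty,\qquad P(F_n,U\cap\Om)\le\frac2\tau\|Du_n\|(U\cap\Om).
\]
Put $G_n=G\cap F_n$, $S_n=K\cap\{|Tu_n|>\tau_n\}$ and $p_n=P(G_n,U\cap\Om)$. Then
$\mu(G_n)\to0$, $T\chi_{G_n}=\chi_{S_n}$, $\hcal(S_n)\ge a$, and
$p_n\le\frac2\tau\|Du_n\|(U\cap\Om)+\eps$. It is enough to prove that
$a\le C\liminf_np_n$.

The traces of $\chi_G$, $\chi_{G_n}$ and $\chi_{G\setminus G_n}$ show that, up to
null sets, the measure-theoretic boundaries of these three sets meet $\dOm$ only
in $K$, $S_n$ and $K\setminus S_n$, respectively. By (P1) and (P2), all three sets
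have finite perimeter in $X$. Using (P1) again, we have $P(G_n,K\setminus S_n)=0$
and
\begin{align*}
 P(G\setminus G_n,U)&=P(G\setminus G_n,U\cap\Om)+P(G\setminus G_n,K\setminus S_n)\\
 &\le P(G,U\cap\Om)+p_n+P(G,K\setminus S_n)\\
 &=P(G,U)+p_n-P(G,S_n).
\end{align*}
Lower semicontinuity gives $P(G,U)\le P(G\setminus G_n,U)+o(1)$. Therefore
$P(G,S_n)\le p_n+o(1)$. At a.e.\ point of $S_n$ the set $\Om\setminus G_n$ has
density zero, so $\partial_mG$, $\partial_mG_n$ and $\partial_m\Om$ agree a.e.\ on
$S_n$. Thus (P1) yields
\begin{equation}\label{eq:redbd}
 \hcal(S_n\cap\partial_m\Om)\le Cp_n+o(1),\qquad P(G_n,U)\le Cp_n+o(1).
\end{equation}

At a point of $\pOm\setminus\partial_m\Om$ the set $\Om$ has density $1$. Hence
$S_n\setminus\partial_m\Om$ has a Borel subset $I_n$ of full measure at whose
points $G_n$ has density $1$. Fix $\delta>0$ with $B(z,\lambda\delta)\subset U$ for
all $z\in K$. For large $n$ we have
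$\mu(G_n\cap B(z,\delta))\le\frac12\mu(B(z,\delta))$ for all $z\in K$. Given
$z\in I_n$, halve the radius $\delta$ repeatedly, and let $r_z$ be the last radius
before the proportion of $G_n$ in the ball first exceeds $\frac12$. By doubling,
the proportion of $G_n$ in $B(z,r_z)$ lies in $[1/(2C_D),1/2]$. The Poincar\'e
inequality for $\chi_{G_n}$ gives
\[
 \frac{\mu(B(z,r_z))}{r_z}\le C\,P(G_n,B(z,\lambda r_z)).
\]
By the $5r$-covering lemma applied to the balls $B(z,\lambda r_z)$, we get
$\hcal_\rho(I_n)\le C\,P(G_n,U)$ with $\rho=6\lambda\delta$. Since
$\hcal_\rho(K)\le\hcal_\rho(I_n)+\hcal(K\setminus I_n)$, it follows that
\[
 \hcal(I_n)\le C\,P(G_n,U)+\hcal(K)-\hcal_\rho(K).
\]
Together with~\eqref{eq:redbd}, this gives
$a\le C\liminf_np_n+\hcal(K)-\hcal_\rho(K)$. Now let $\delta\to0$.
\end{proof}

\subsection{The midpoint argument}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
(a) Here each $K_m\subset\pOm$ is a singleton. On such a $K_m$, the function
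$\Delta_nf$ equals $f$ if $n=m$ and vanishes otherwise. Hence
$\sum_n\|\Delta_nf\|_+=\|f\|_+$. Also $\|\Delta_nf\|\le2\|f\|$, and
$\sum_n\Delta_nf=f$ a.e. By Proposition~\ref{prop:series},
$Ef=\sum_nL_n\Delta_nf$ has the required properties.

(b) Now some $K=K_m\subset\pOm$ has no atoms, and $0<\hcal(K)<\infty$. For Borel
$A\subset K$ put $f_A=s\chi_A/\hcal(K)$, so that $\|f_A\|\le s$. For
$A\subset A'\subset K$ put $D(A,A')=\|\Psi f_A-\Psi f_{A'}\|_{BV(\Om)}$. Let $c$ be
the constant of Lemma~\ref{lem:conc}.

We claim that if $\theta=\|f_{A'}-f_A\|>0$, then there is a set $A''$ with
$A\subset A''\subset A'$ and $\|f_{A''}-f_A\|=\theta/2$ such that
\begin{equation}\label{eq:mid}
 \max\{D(A,A''),D(A'',A')\}\ge\tfrac12D(A,A')+\tfrac18c\,\theta .
\end{equation}
Since there are no atoms, we can choose sets $R_n\subset A'\setminus A$ that are
independent events of probability $\frac12$ for the normalized measure on
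$A'\setminus A$. Put $A_n=A\cup R_n$, $u=\Psi f_A$, $u'=\Psi f_{A'}$ and
$u_n=\Psi f_{A_n}$. If $(u_n)$ is unbounded in $BV(\Om)$, then~\eqref{eq:mid} holds
with $A''=A_n$ for some $n$. Otherwise, by (P3), we may assume that $(u_n)$
converges in $L^1_\loc(\Om)$. The trace of $u_{n+1}-u_n$ has absolute value
$s/\hcal(K)$ on a subset of $K$ of measure $\frac12\hcal(A'\setminus A)$.
Lemma~\ref{lem:conc}, applied to these differences, shows that
\[
 \limsup_{n\to\infty}\|Du_n\|(U\cap\Om)\ge\tfrac14c\,\theta
 \qquad\text{for every open }U\supset K .
\]
For Borel $W\subset\Om$ write $\|v\|_W=\int_W|v|\,d\mu+\|Dv\|(W)$. Choose $U$ so
small that $W=U\cap\Om$ satisfies $\|u\|_W+\|u'\|_W\le c\,\theta/16$. Then choose
$n$ with $\|u_n\|_W\ge3c\,\theta/16$. The triangle inequality, used separately on
$\Om\setminus W$ and on $W$, gives
\begin{align*}
 D(A,A_n)+D(A_n,A')&\ge\|u-u'\|_{\Om\setminus W}+2\|u_n\|_W-\|u\|_W-\|u'\|_W\\
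 &\ge D(A,A')+2\|u_n\|_W-2\|u\|_W-2\|u'\|_W\\
 &\ge D(A,A')+\tfrac14c\,\theta .
\end{align*}
This proves~\eqref{eq:mid}.

Start from the pair $(\emptyset,K)$ and apply the claim repeatedly, each time
keeping a pair that attains the maximum. After $k$ steps we have two functions
of norm at most $s$, at distance $2^{-k}s$ from each other. The distance $D_k$
between their images under $\Psi$ satisfies $2^kD_k\ge2^{k-1}D_{k-1}+cs/4$, and so
$D_k\ge\frac14c\,k\,2^{-k}s$. Given $0<t\le s/2$, take $k\ge1$ with
$2^{-k}s\le t<2^{1-k}s$. Then $D_k\ge\frac18c\,t\log(s/t)$.
\end{proof}

\section{Bounded linear extensions: proof of Theorem~\ref{thm:main3}}

\subsection{Sufficiency and necessity of compactness}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Normalize so that $\|f\|\le\|f\|_Y$, and suppose that $J$ is compact. The
operators $\Pi_n$ commute with multiplication by $\chi_{\pOm}$, and they converge
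to the identity uniformly on compact subsets of $L^1(\dOm)$. So there are
$0=n_0<n_1<\cdots$ with $\|f-\Pi_{n_k}f\|_+\le2^{-k}\|f\|_Y$ for all $f\in Y$ and
$k\ge0$. Define
\[
 Ef=\sum_{k\ge1}L_{n_k}(\Pi_{n_k}-\Pi_{n_{k-1}})f .
\]
Proposition~\ref{prop:series} applies with $\Lambda\le5\|f\|_Y$. Thus $E$ is
bounded and linear, and $TEf=f$.

Conversely, assume the Poincar\'e inequality and let $E$ be a bounded linear
extension. Suppose that $f_n\to0$ weakly in $Y$ while $\inf_n\|f_n\|_+>0$. By the
Dunford--Pettis theorem, $(f_n)$ is uniformly integrable and has uniformly small
integrals outside sets of finite measure. Hence there are a compact
$K\subset\pOm$ of finite measure and $\tau,a>0$ with
$\hcal(K\cap\{|f_n|\ge\tau\})\ge a$ for all $n$. The functions $u_n=Ef_n$ are
weakly null in $BV(\Om)$, and so $u_n\to0$ in $L^1_\loc(\Om)$ by (P3).

Put $b=c\,\tau a/2$. Apply Lemma~\ref{lem:conc} to successively smaller
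neighborhoods $U_n$ of $K$. After passing to a subsequence, we obtain that the
disjoint sets $W_n=\Om\cap U_n\setminus U_{n+1}$ satisfy $\|Du_n\|(W_n)\ge b$. The
measures $\|Du_n\|$ have uniformly bounded mass. Rosenthal's disjointification
lemma~\cite[Chapter~VII]{Die} therefore gives a further subsequence along which
$\|Du_n\|(\bigcup_{k\ne n}W_k)\le b/2$. For finitely supported $(\alpha_n)$,
\[
 \Bigl\|\sum_n\alpha_nu_n\Bigr\|_{BV(\Om)}
 \ge\sum_k\Bigl(|\alpha_k|\,\|Du_k\|(W_k)-\sum_{n\ne k}|\alpha_n|\,\|Du_n\|(W_k)\Bigr)
 \ge\frac b2\sum_n|\alpha_n| .
\]
This is impossible for a weakly null sequence, by Mazur's lemma.

If $Y$ contains no copy of $\ell^1$, then every bounded sequence in $Y$ has a
weakly Cauchy subsequence, by Rosenthal's $\ell^1$
theorem~\cite[Chapter~XI]{Die}. By what we have just proved, $J$ maps this
subsequence to a norm Cauchy sequence. Hence $J$ is compact.
\end{proof}

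\begin{example}\label{ex:besov}
Let $\Om$ be bounded with $\hcal(\dOm)<\infty$. Let $\omega\ge0$ be locally
integrable on $(0,R]$, with $\int_0^R\omega\,dt=\infty$. Define $Y$ by the norm
\[
 \|f\|_Y=\|f\|+\int_0^R\int_{\dOm}\fint_{B(x,t)\cap\dOm}|f(x)-f(y)|\,
 d\hcal(y)\,d\hcal(x)\,\omega(t)\,dt .
\]
The choice $\omega(t)=1/t$ gives $B^0_{1,1}(\dOm)$, but any weaker divergent
weight, such as $1/(t\log(eR/t))$, is allowed. For small $\delta>0$ put
$m_\delta=\int_\delta^R\omega\,dt$ and
\[
 V_\delta f(x)=\frac1{m_\delta}\int_\delta^R\fint_{B(x,t)\cap\dOm}f\,d\hcal\ \omega(t)\,dt .
\]
Then $\|f-V_\delta f\|\le\|f\|_Y/m_\delta$. On the support of $\hcal|_{\dOm}$,
which is compact, $\hcal(B(x,\delta)\cap\dOm)$ is bounded below. So the kernel of
$V_\delta$ is bounded, and it is uniformly continuous in $y$, uniformly in $x$. It
follows that $V_\delta$ is compact on $L^1(\dOm)$. Since $m_\delta\to\infty$, the
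embedding $Y\subset L^1(\dOm)$ is compact, and Theorem~\ref{thm:main3} provides a
bounded linear extension from $Y$.
\end{example}

\subsection{Summary and further discussion}

For boundaries of $\sigma$-finite measure, the extension of all integrable data
reduces to the extension of a single positive function. The formula
$\Ext=L\circ\Phi$ gives a constructive continuous right inverse of the trace, in
place of the abstract one discussed in~\cite{MSS}. In spaces with a $1$-Poincar\'e
inequality, the best modulus of continuity of an extension on the unit ball is of
order $t$ or of order $t\log(1/t)$, according to whether or not $\hcal|_{\pOm}$ is
purely atomic.

We have not treated boundaries of non-$\sigma$-finite measure. Also, for spaces $Y$
that contain $\ell^1$, Theorem~\ref{thm:main3} leaves a gap between its necessary
and its sufficient condition. Compactness is not necessary there, since data
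$\sum_j\alpha_jg_j$, with normalized disjointly supported $g_j$ and
$(\alpha_j)\in\ell^1$, are extended linearly by $\sum_j\alpha_j\Ext g_j$.

\end{document}
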